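\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\boldsymbol{p}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\dd}{\boldsymbol{d}}
\newcommand{\ee}{\boldsymbol{e}}
\newcommand{\om}{\boldsymbol{\omega}}

\begin{document}

\title{Uniqueness of stationary equilibrium in incomplete-market economies with prudent consumers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textsc{Abstract}:
\begin{quote}
We consider a pure-exchange Bewley economy with many consumption goods, a risk-free bond, and endowments that are independent over time. Existing conditions for a unique competitive stationary equilibrium (CSE) require relative risk aversion of at most one, or exponential utility. We prove uniqueness with no bound on risk aversion and no functional form for utility. Our main theorem shows that long-run consumption increases with the interest rate whenever marginal utility is convex and the distribution function of income is log-concave. Hence, at given prices of goods, at most one interest rate clears the asset market, however much the agents differ in patience, risk attitudes and income risk. If they share a homothetic ranking of bundles, the CSE is unique, and a proportional spread of endowments lowers the interest rate. Concavity alone does not suffice: we construct an economy with identical agents and three equilibria. The proofs compare stationary distributions of marginal utility rather than of wealth, and they do not need a concave consumption function.
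\end{quote}

\section{Introduction}

We study an exchange economy in which a continuum of infinitely lived agents receive uninsurable random endowments of several goods and smooth consumption with a risk-free bond. This is the economy of \citet{light2023}, who combined the models of \citet{bewley1986} and \citet{huggett1993} with a static Arrow--Debreu market. We allow ex-ante heterogeneous agents and an outside asset, and we place no cap on savings. The solution concept is competitive stationary equilibrium (CSE): prices and the wealth distribution are constant, agents optimize, and markets clear.

Quantitative work with such models takes for granted that there is one CSE, but theory supports this only in narrow cases (see \citealp{todawalsh2024}, for a survey). \citet{light2020,light2023} and \citet{hofer2025} prove uniqueness for power utility with relative risk aversion of at most one. \citet{achdou2022} prove it in continuous time, without borrowing, when the elasticity of intertemporal substitution is at least one. All of these proofs show that a higher interest rate makes every agent save more, and this step fails at higher risk aversion. Indeed, \citet{hofer2025} shows that even aggregate savings can fall with the interest rate for any coefficient above one. With exponential utility and no borrowing constraint the model has a closed form \citep{wang2003}, and \citet{toda2017} finds one equilibrium under AR(1) income and several under other processes. For production economies with persistent income, multiplicity was found numerically by \citet{acikgoz2018} and \citet{walshyoung2024} and proved by \citet{walsh2026}.\footnote{\citet{proehl2018} studies the uniqueness of recursive equilibria in a production economy with aggregate risk, which is a different question.} \citet{light2023} closes by asking whether his uniqueness and comparative statics theorems extend to other utility functions.

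We answer this question for all \emph{prudent} agents, that is, agents with convex marginal utility \citep{kimball1990}, when income has a log-concave distribution function. The first condition holds for every utility function with decreasing absolute risk aversion. The second holds for the lognormal, Pareto, gamma, Weibull, uniform and truncated normal distributions. As in \citet{hildenbrand1983}, a condition on the shape of the income distribution takes the place of a bound on income effects. Our contributions are as follows.

\textbf{Monotonicity.} Theorem \ref{T1} shows that an agent's stationary mean consumption increases with the interest rate. We make no claim that savings increase. Consumption is the relevant quantity because, when debt limits and asset supplies are present values of income flows, the asset market clears exactly when aggregate expenditure equals the value of output.

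\textbf{Uniqueness.} Theorem \ref{T2} shows that at given prices of goods at most one interest rate clears the asset market. It then proves uniqueness of the CSE when the agents rank bundles by a common homothetic index, with arbitrary prudent attitudes toward risk. The goods may be complements. With one good, the theorem covers Huggett's economy at the natural borrowing limit, and the economy with a Lucas tree and no borrowing. A third part treats agents with different tastes under gross substitutes.

\textbf{Comparative statics.} Theorem \ref{T3} shows that a proportional spread of endowments lowers the interest rate and leaves the prices of goods unchanged. Earlier comparisons of risky economies \citep{huggett2004,acemoglu2015,jensen2018,light2023} rely on a concave consumption function. That property holds for HARA utility \citep{carrollkimball1996} and can fail outside this class \citep{toda2021}. We do not use it.

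\textbf{Multiplicity.} Theorem \ref{T4} gives an economy with identical agents, one good and three endowment levels that has at least three equilibria. So the answer to Light's question about uniqueness is negative if only concavity is assumed.

Section 2 describes the model and defines a CSE. Section 3 states the results and explains the main argument. Section 4 contains final remarks. All proofs are in the Appendix.

\section{The model}

There are $n\ge1$ goods and finitely many types of agents. Type $h$ has mass $\nu_h>0$, a discount factor $\beta_h\in(0,1)$, and a utility function $U_h$ over bundles in $\R^n_+$. In each period an agent of type $h$ draws an endowment $\y_h\in\R^n_+$ with finite mean, independently over time and across agents. An outside asset pays the bundle $\dd\in\R^n_+$ in each period, where $\dd=0$ is allowed. Aggregate supply is
$\om=\dd+\sum_h\nu_h\E\y_h$, and we assume $\om\gg0$. The words ``increasing'' and ``decreasing'' are used in the weak sense.

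Let the prices of goods $\p\gg0$ and the interest rate $r>0$ be constant. The outside asset is then a perfect substitute for the bond and has value $\p\cdot\dd/r$. An agent of type $h$ chooses bundles $\x_t$ and savings $b_t$ to maximize $\E\sum_{t\ge0}\beta_h^tU_h(\x_t)$ subject to
\[
\p\cdot\x_t+b_t=(1+r)b_{t-1}+\p\cdot\y_t,\qquad b_t\ge-\ell_h(\p)/r .
\]
Here $\ell_h(\p)=\eta_h\operatorname{ess\,inf}\p\cdot\y_h$, and $\eta_h\in[0,1]$ is the share of guaranteed income that can be pledged. The case $\eta_h=1$ is the natural borrowing limit of \citet{aiyagari1994}, and $\eta_h=0$ rules out borrowing. \citet{light2023} has $\eta_h=1$ and $\dd=0$. To exclude economies with no assets to trade, we assume throughout that
\[
D(\p):=\p\cdot\dd+\sum_h\nu_h\ell_h(\p)>0
\]
at the prices under consideration.

The choice of a bundle is static, so the agent's dynamic problem depends on $U_h$ only through the indirect utility function $u(c)=\max\{U_h(\x):\p\cdot\x=c\}$. We call the expenditure $c$ consumption. Dropping the type, set
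\[
q=\frac1{1+r},\qquad \xi_t=\p\cdot\y_t-\ell\ge0,\qquad w_t=(1+r)\Big(b_t+\frac{\ell}{r}\Big).
\]
The problem becomes
\begin{equation}\label{problem}
\max\ \E\sum_{t\ge0}\beta^tu(c_t)\quad\text{subject to}\quad c_t+qw_t=a_t,\quad a_{t+1}=w_t+\xi_{t+1},\quad c_t,w_t\ge0 .
\end{equation}
We call $a_t$ wealth and $\xi$ income. The following assumptions concern a given type at given prices $\p$.

\begin{assumption}\label{A1}
The optimal bundle is unique for each $c>0$. The function $u$ is continuously differentiable on $(0,\infty)$, and $u'$ is strictly decreasing with $u'(0+)=\infty$ and $u'(\infty)=0$. We set $u(0)=u(0+)\ge-\infty$. Income $\xi$ is not almost surely constant.
\end{assumption}

\begin{assumption}\label{A2}
(i) $u'$ is convex. (ii) The distribution function $F$ of $\xi$ is log-concave, that is, $\log F$ is concave on $\{F>0\}$.
\end{assumption}

Part (ii) is unaffected by translating or rescaling income, and it is much weaker than log-concavity of a density \citep{bagnoli2005}. It holds if $\xi$ or $\log\xi$ has a log-concave density, or if $\xi$ has a decreasing density. It holds at every $\p$ if the vector $\y_h$ has a log-concave density. It permits an atom at the lowest income but at no other point.

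Part (i) holds at every $\p$ if $U_h(\x)=\sum_iu_i(x_i)$ and each $u_i'$ is convex and satisfies the conditions of Assumption \ref{A1}. In that case the inverse of $u'$ is the convex function $\lambda\mapsto\sum_ip_i(u_i')^{-1}(\lambda p_i)$.

The next assumption is used only for existence. For smooth $u$ it says that relative risk aversion stays bounded, by any constant, as $c\to\infty$.

\begin{assumption}\label{A3}
For each $\varepsilon>0$ there is $\gamma>0$ such that $c^\gamma u'(c)$ is increasing on $[\varepsilon,\infty)$.
\end{assumption}

\subsection{Competitive stationary equilibrium}

As usual, we consider rates $0<r<\bar r:=\min_h(1/\beta_h-1)$. At higher rates the most patient type has no invariant distribution (see \citealp{chamberlain2000}, and Lemma \ref{L2}). Under Assumption \ref{A1}, problem \eqref{problem} has a unique optimal policy $c_t=c(a_t)$, $w_t=g(a_t)$, and the chain $a_{t+1}=g(a_t)+\xi_{t+1}$ has at most one invariant distribution (Lemmas \ref{L1} and \ref{L2}).

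\begin{definition}
A \emph{competitive stationary equilibrium} consists of prices $\p\gg0$ and $r\in(0,\bar r)$, and a policy and a wealth distribution $\mu_h$ for each type, such that

(i) each policy is optimal at $(\p,r)$;

(ii) each $\mu_h$ is invariant under the policy of type $h$ and has a finite mean;

(iii) the goods markets clear: $\sum_h\nu_h\int\x_h\,d\mu_h=\om$;

(iv) the asset market clears: $\sum_h\nu_h\int b_h\,d\mu_h=\p\cdot\dd/r$.
\end{definition}

Multiplying $\p$ by a positive constant only changes the unit of account. Uniqueness is always understood up to this normalization.

Let $\bar c$ be mean consumption under the invariant distribution $\mu$. We set $\bar c=\infty$ if there is no invariant distribution with finite mean. When $\bar c<\infty$, taking means in \eqref{problem} gives
\begin{equation}\label{mean}
\bar c=\E\xi+(1-q)\int g\,d\mu=\p\cdot\E\y+r\int b\,d\mu .
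\end{equation}
Condition (iv) is therefore equivalent to
\begin{equation}\label{clear}
\sum_h\nu_h\bar c_h=\p\cdot\om=\sum_h\nu_h\E\xi_h+D(\p).
\end{equation}

\section{Main results}

Section 3.1 contains the monotonicity theorem. Sections 3.2 and 3.3 apply it to uniqueness and to the effect of risk. Section 3.4 gives the example with several equilibria.

\subsection{The interest rate and long-run consumption}

Fix $u$, $\beta$ and $\xi$. Write $\bar c(r,\sigma)$ for stationary mean consumption in problem \eqref{problem} when the interest rate is $r$ and income is $\sigma\xi$.

\begin{theorem}\label{T1}
Suppose that Assumptions \ref{A1} and \ref{A2} hold. Then $\bar c(r,\sigma)$ is increasing in $r\in(0,1/\beta-1)$ and in $\sigma>0$. Moreover, if $r_1<r_2$ and $\sigma\E\xi<\bar c(r_2,\sigma)<\infty$, then $\bar c(r_1,\sigma)<\bar c(r_2,\sigma)$.
\end{theorem}

The condition $\bar c>\sigma\E\xi$ says only that the agent is not always at the borrowing limit.

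We outline the proof. The interest rate enters the Euler equation through $\theta=\beta(1+r)$ and the budget constraint through $q$. We change these parameters one at a time. Raising $\theta$ at fixed $q$ makes the agent more patient. He saves more, and by \eqref{mean} he consumes more in the long run. This step is standard.

The difficult step is to lower $q$ at fixed $\theta$. This is a pure income effect, and it can reduce savings. We therefore describe the agent by his marginal utility $\lambda_t=u'(c_t)$ rather than by his wealth. At fixed $\theta$, the Euler equation fixes the conditional mean of $\lambda_{t+1}$ at $\lambda_t/\theta$ whenever the agent is unconstrained, whatever the value of $q$. We prove two facts about the chain $(\lambda_t)$:
\begin{enumerate}
\item[(a)] A lower $q$ spreads the distribution of $\lambda_{t+1}$ given $\lambda_t$ and does not raise its mean. Intuitively, the same income shock buys a larger annuity.
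\item[(b)] The transition operator maps decreasing convex functions of $\lambda$ to decreasing convex functions.
\end{enumerate}
Together they order the stationary distributions of marginal utility. Prudence says precisely that consumption is a convex function of marginal utility, so mean consumption rises.

Property (b) replaces the convexity of the savings policy in wealth, on which earlier distributional comparisons rest. Log-concavity enters both (a) and (b) through a single inequality (Lemma \ref{L4}). That inequality is a form of a single-crossing result from the static theory of risk \citep{jewitt1989,landsberger1994,athey2002}. Passing from (a) and (b) to long-run distributions is the usual comparison method for Markov chains \citep{muller2002}. To our knowledge, the decomposition and properties (a) and (b) are new.

\subsection{Uniqueness of a CSE}

We call $Q:\R^n_+\to\R_+$ a \emph{quantity index} if it is continuous, concave, homogeneous of degree one, strictly quasi-concave on $\{Q>0\}$, and differentiable on the positive orthant with $\nabla Q\gg0$. Every CES aggregator with a positive, finite elasticity of substitution is an example. We write $\x^Q(\p)$ for the maximizer of $Q$ on $\{\x:\p\cdot\x=1\}$.

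\begin{theorem}\label{T2}
(i) Suppose that every type satisfies Assumptions \ref{A1} and \ref{A2} at $\p$. Then at most one interest rate clears the asset market at $\p$. If every type also satisfies Assumption \ref{A3}, exactly one does.

(ii) Suppose that $U_h=v_h\circ Q$ for a common quantity index $Q$ and strictly increasing functions $v_h$. Let $\p^*=\nabla Q(\om)$, so that $v_h$ is the indirect utility function at $\p^*$. If every type satisfies Assumptions \ref{A1} and \ref{A2} at $\p^*$, there is at most one CSE, and its prices of goods are $\p^*$. If every type also satisfies Assumption \ref{A3}, there is exactly one CSE.

(iii) Suppose that $U_h=Q_h^{1-\gamma_h}/(1-\gamma_h)$ for quantity indices $Q_h$ and arbitrary $\gamma_h>0$, with $U_h=\log Q_h$ if $\gamma_h=1$. Suppose that $\y_h=s_h\ee_h$, where $\ee_h\gg0$ is fixed and $s_h$ is a nonconstant scalar with a log-concave distribution function. Suppose that the static demands $\boldsymbol z_h(\p)=(\p\cdot\ee_h)\x^{Q_h}(\p)$ are gross substitutes: $z_{hk}(\p')>z_{hk}(\p)$ whenever $\p'\ge\p$, $\p'\ne\p$ and $p'_k=p_k$. Then there is at most one CSE.
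\end{theorem}

Part (i) does not require homothetic preferences. It shows that distinct equilibria must have distinct relative prices. In part (ii), the types may have unrelated discount factors, functions $v_h$, borrowing limits and endowment distributions. Part (iii) includes CES indices with type-specific weights and elasticities of at least one.

\citet{light2023} observes that the classical gross substitutes argument breaks down in this economy because the demand for goods need not increase with the interest rate. Theorem \ref{T1} shows that under Assumption \ref{A2} an agent's long-run expenditure does increase with it, and this restores the argument.

\subsection{The interest rate and endowment risk}

\begin{theorem}\label{T3}
Consider the economy of Theorem \ref{T2}(ii) with $\eta_h=1$ for all $h$, and suppose that Assumptions \ref{A1}--\ref{A3} hold at $\p^*$. Replace each endowment by
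\[
\widetilde\y_h=\E\y_h+\sigma_h(\y_h-\E\y_h),\qquad\sigma_h\ge1,
\]
and suppose that endowments remain nonnegative and that $D(\p^*)$ remains positive. Then the equilibrium prices of goods do not change, and the equilibrium interest rate weakly falls.
\end{theorem}

The corresponding theorem of \citet{light2023} considers spreads in the convex order, for CES utility with risk aversion below one. Theorem \ref{T3} considers only proportional spreads, but covers all prudent agents. In it the natural borrowing limit tightens as risk grows.

\subsection{Multiple equilibria}

\begin{theorem}\label{T4}
There is an economy with one good, one type, $\beta=3/5$, the natural borrowing limit, no outside asset and three positive endowment levels that satisfies Assumptions \ref{A1} and \ref{A3} and has at least three competitive stationary equilibria.
\end{theorem}

In the example, the agent usually holds a small buffer, and he holds a large one after a rare high endowment. The small buffer serves to top up the high endowment so that he can afford the large one. A higher interest rate makes the large buffer cheaper, and the small buffer shrinks by enough to lower long-run consumption.

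\section{Final remarks}

We have shown that prudence and a log-concave distribution function make long-run consumption increasing in the interest rate, and that this gives a unique stationary equilibrium at any level of risk aversion.

The results have limits. Endowments are independent over time, and borrowing limits are proportional to the natural limit. We do not treat the production economy of \citet{aiyagari1994}, in which wages fall as the interest rate rises. Assumption \ref{A2}(ii) excludes finite supports, so our results do not contain those of \citet{light2023}. Finally, the example in Theorem \ref{T4} violates both parts of Assumption \ref{A2}. We have not determined whether either part alone implies uniqueness.

\appendix
\section{Appendix}

In Sections A.1--A.4 we study problem \eqref{problem} under Assumption \ref{A1}. We treat $q\in(0,1)$ and $\theta\in(0,1]$ as separate parameters, so the discount factor is $\beta=\theta q$. Let $C=(u')^{-1}$.

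\subsection{The agent's problem}

Call $\Lambda$ \emph{admissible} if it is a continuous, strictly decreasing map of $(0,\infty)$ onto itself, and set $\Lambda(0)=\infty$. For such $\Lambda$ define
\begin{equation}\label{defs}
A=\Lambda^{-1},\qquad m(w)=\E\Lambda(w+\xi),\qquad G(\lambda)=\min\{w\ge0:\theta m(w)\le\lambda\}.
\end{equation}
On $(0,\infty)$ the function $m$ is finite, continuous and strictly decreasing, with $m(\infty)=0$ and $m(0+)=m(0)\le\infty$. Hence $G$ is continuous and decreasing, $G(\infty)=0$, and
\begin{equation}\label{meanlam}
\theta m(G(\lambda))=\min\{\lambda,\theta m(0)\}.
\end{equation}
The function $T\Lambda=(C+qG)^{-1}$ is again admissible. This is the iteration of \citet{coleman1990}, written in inverse form as in \citet{carroll2006}. Let $\Lambda^0=u'$ and $\Lambda^{k+1}=T\Lambda^k$, and let $A^k,m^k,G^k$ be the corresponding functions in \eqref{defs}. Since we allow unbounded utility and $\E u'(\xi)=\infty$, we prove the basic facts that we need.

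\begin{lemma}\label{L1}
Problem \eqref{problem} has a unique optimal policy. The functions $c(a)$ and $g(a)=(a-c(a))/q$ are continuous and increasing, and $(1-q)a\le c(a)\le a$. The function $\Lambda=u'\circ c$ is admissible, $\Lambda^k\uparrow\Lambda$, and for $a>0$
\begin{equation}\label{euler}
\Lambda(a)\ge\theta\,\E\Lambda(g(a)+\xi),\quad\text{with equality if }g(a)>0 .
\end{equation}
Thus $g=G\circ\Lambda$ and $A=C+qG$. The policy is continuous in $(q,\theta)$, locally uniformly in $a$.
\end{lemma}

\begin{proof}
Call $c$ an \emph{Euler policy} if $c$ and $g$ are increasing, $(1-q)a\le c(a)\le a$, and $u'\circ c$ satisfies \eqref{euler}. An Euler policy is $1$-Lipschitz and has $g(a)\le a$.

\textbf{Step 1.} \emph{An Euler policy exists.} The operator $T$ is monotone and $T\Lambda^0\ge\Lambda^0$, so $\Lambda^k$ increases with $k$. If $\Lambda^k(a)\le u'((1-q)a)$ for all $a$, then $G^k\le C/(1-q)$ and hence $A^{k+1}\le C/(1-q)$. By induction, $c^k=C\circ\Lambda^k$ satisfies $(1-q)a\le c^k(a)\le a$.

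Both $c^{k+1}$ and $g^{k+1}=G^k\circ\Lambda^{k+1}$ are increasing, and $c^{k+1}(a)+qg^{k+1}(a)=a$. So the $c^k$ are $1$-Lipschitz and converge locally uniformly to some $c$. By \eqref{meanlam}, $\Lambda^{k+1}(a)\ge\theta m^k(g^{k+1}(a))$, with equality if $g^{k+1}(a)>0$. Fatou's lemma gives the inequality in \eqref{euler}. When $g(a)>0$, dominated convergence gives equality.

\textbf{Step 2.} \emph{An Euler policy is optimal.} Follow it from $a_0>0$ and let $\lambda_t=u'(c_t)$. Then $\E\lambda_t\le\theta^{-t}\lambda_0$ and $\E a_t\le a_0+t\E\xi$. Also
\[
(1-q)\lambda_ta_t\le\lambda_tc_t\le\lambda_t+u'(1)a_t,\qquad u(1)-\lambda_t\le u(c_t)\le u(1)+u'(1)a_t .
\]
Hence $\beta^t\E[\lambda_ta_t]\to0$, and the policy has finite expected utility.

Let $(\tilde c_t,\tilde w_t)$ be any feasible plan. Its expected utility is well defined in $[-\infty,\infty)$, because $\beta\le q$ and $\sum_tq^t\E\tilde c_t<\infty$. Its wealth is at most $q^{-t}(a_0+\xi_1+\dots+\xi_t)$, and $\E[\lambda_t\xi_s]\le\theta^{s-t}\E[\lambda_sa_s]<\infty$ for $s\le t$. So we may sum by parts:
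\begin{align*}
\sum_{t=0}^N\beta^t\E[u(\tilde c_t)-u(c_t)]&\le\sum_{t=0}^N\beta^t\E[\lambda_t(\tilde c_t-c_t)]\\
&=q\sum_{t<N}\beta^t\E[(\theta\E_t\lambda_{t+1}-\lambda_t)(\tilde w_t-w_t)]-q\beta^N\E[\lambda_N(\tilde w_N-w_N)]\\
&\le\beta^N\E[\lambda_Na_N].
\end{align*}
The last inequality uses \eqref{euler} and $\tilde w_t\ge0$. Letting $N\to\infty$ proves optimality. Strict concavity of $u$ gives uniqueness. In particular, there is only one Euler policy.

\textbf{Step 3.} \emph{$c$ is strictly increasing, so $\Lambda$ is admissible.} Suppose that $c$ is constant on $[a,a+\delta]$, where $a,\delta>0$. Then $g(a+\delta)=g(a)+\delta/q>0$, and \eqref{euler} gives $\E\Lambda(g(a+\delta)+\xi)\ge\E\Lambda(g(a)+\xi)$. The two integrands are therefore almost surely equal. Choosing a realization of $\xi$ that is at most $\E\xi$, we find that $c$ is constant on an interval of length $\delta/q$ whose left end lies in $(0,a+\E\xi]$. After $k$ repetitions, the bounds on $c$ give $(1-q)\delta/q^k\le a+k\E\xi$. This is false for large $k$.

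\textbf{Step 4.} \emph{Continuity.} Along a convergent sequence of parameters the policies are $1$-Lipschitz. By the limit argument of Step 1, every locally uniform limit point is an Euler policy for the limiting parameters. By Step 2 it is the optimal policy.
\end{proof}

The coupling in the next proof is the order-reversal argument of \citet{kamihigashi2014}.

\begin{lemma}\label{L2}
Consider the chain $a_{t+1}=g(a_t)+\xi_{t+1}$ on $[0,\infty)$.

(i) An invariant distribution has no atom at $0$. If $\theta=1$, there is no invariant distribution.

(ii) If $\theta<1$, there is at most one invariant distribution.

(iii) Suppose that $\theta<1$ and that the laws of $a_t$ are tight for some initial distribution. Then the invariant distribution $\mu$ exists, and $\int f\,d\mu\le\sup_t\E f(a_t)$ for every continuous $f\ge0$.
\end{lemma}

\begin{proof}
(i) An invariant $\mu$ satisfies $\mu\{0\}=\mu\{g=0\}\Pr(\xi=0)$. If $\Pr(\xi=0)>0$, then $m(0)=\infty$, so $g(a)>0$ for all $a>0$. In either case $\mu\{0\}=0$.

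Let $\theta=1$ and suppose that the chain is stationary. Given $a_0$, the process $\Lambda(a_t)$ is a nonnegative supermartingale, so it converges almost surely. Stationarity then forces $\Lambda(a_1)=\Lambda(a_0)$, that is, $\xi_1=a_0-g(a_0)$ almost surely. This is impossible, since $\xi_1$ is nonconstant and independent of $a_0$.

(ii) Let $\underline\xi=\operatorname{ess\,inf}\xi$. For $a>\underline\xi$ we have $g(a)+\underline\xi<a$. This is clear if $g(a)=0$, and otherwise it follows from $\Lambda(a)\le\theta\Lambda(g(a)+\underline\xi)$. So the iterates of $a\mapsto g(a)+\underline\xi$ from any $K>\underline\xi$ decrease to $\underline\xi$.

Choose $z>\underline\xi$ with $\Pr(\xi>z)>0$. By continuity and monotonicity of $g$, for each $K$ there are $N$ and $\delta>0$ such that $\Pr(a_N<z\mid a_0)\ge\delta$ for all $a_0\le K$.

Let $(a_t)$ and $(\tilde a_t)$ be independent stationary chains with laws $\mu$ and $\tilde\mu$. On $\{a_t\le K\}$, the conditional probability that $a_{t+N}<z<\tilde a_{t+N}$ is at least $\delta\Pr(\xi>z)$. By stationarity, $\liminf_ta_t<\infty$ almost surely. The conditional Borel--Cantelli lemma shows that $\tau=\inf\{t:a_t\le\tilde a_t\}$ is almost surely finite. After time $\tau$ give both chains the same shocks. This preserves their laws and keeps $a_t\le\tilde a_t$. Hence $\mu(x,\infty)\le\tilde\mu(x,\infty)+\Pr(\tau>t)$ for all $x$ and $t$. Letting $t\to\infty$ and using symmetry gives $\mu=\tilde\mu$.

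(iii) Since $g$ is continuous, every weak limit point of the time averages of the laws of $a_t$ is invariant. The inequality holds because $\mu\mapsto\int f\,d\mu$ is weakly lower semicontinuous.
\end{proof}

\begin{lemma}\label{L3}
Fix $\beta$ and suppose that Assumption \ref{A3} also holds. Then $\bar c(r)=\bar c(r,1)$ is finite and continuous on $(0,1/\beta-1)$. It tends to $\E\xi$ as $r\downarrow0$ and to $\infty$ as $r\uparrow1/\beta-1$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$, take $\gamma$ from Assumption \ref{A3}, and put $B=\varepsilon/(1-q)$ and $\kappa=1-\theta^{1/\gamma}$. Suppose that $w=g(a)>B$. Then $c(w)>\varepsilon$, and $u'(c(a))\le\theta u'(c(w))$ by \eqref{euler}. Assumption \ref{A3} gives $c(w)\le(1-\kappa)c(a)$. Since $c$ is $1$-Lipschitz,
\begin{equation}\label{drop}
a-g(a)\ge\kappa c(a).
\end{equation}
Consider the iterates $x_0=a$, $x_{k+1}=g(x_k)$. By \eqref{drop} there is a first $K$ with $x_K\le B$. For $k<K$ we have $x_k-x_{k+1}\le c(x_k)\le(1-\kappa)^kc(a)$. Summing gives $a-B\le c(a)/\kappa$. Together with \eqref{drop}, this shows that for all $a$
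\[
(g(a)-B)^+\le(1-\kappa^2)(a-B)^+ .
\]
It follows that $(a_{t+1}-B)^+\le(1-\kappa^2)(a_t-B)^++\xi_{t+1}$. So the invariant distribution exists and is stochastically dominated by $B+\sum_{k\ge0}(1-\kappa^2)^k\xi_k$, which has mean $B+\E\xi/\kappa^2$.

On a compact set of interest rates, the invariant distributions are therefore uniformly integrable. By Lemma \ref{L1}, a weak limit of invariant distributions is invariant for the limiting policy. Lemma \ref{L2}(ii) now gives continuity of $\bar c$.

By \eqref{mean}, $0\le\bar c(r)-\E\xi\le\varepsilon+(1-q)\E\xi/\kappa^2$. As $r\downarrow0$ we have $q\to1$ and $\kappa\to1-\beta^{1/\gamma}>0$. Since $\varepsilon$ is arbitrary, $\bar c(r)\to\E\xi$.

Finally, suppose that $\bar c$ stays bounded along a sequence $r\uparrow1/\beta-1$. Since $a\le c(a)/(1-q)$, the invariant distributions are tight. A weak limit point is invariant for $\theta=1$, which contradicts Lemma \ref{L2}(i).
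\end{proof}

\subsection{An inequality for log-concave distribution functions}

\begin{lemma}\label{L4}
Suppose that $F$ is log-concave, and let $\delta>0$. Let $\psi$ be a measurable function on a half-line $I$ that is unbounded above and has $\Pr(\xi\in I)=1$. Suppose that $\psi^+=\max\{\psi,0\}$ is decreasing and that $\psi(\xi)$ and $\psi(\xi+\delta)$ are integrable. If $\E\psi(\xi)\le0$, then $\E\psi(\xi+\delta)\le0$.
\end{lemma}

\begin{proof}
Let $M$ and $M_\delta$ be the laws of $\xi$ and $\xi+\delta$. Call an interval \emph{lower} if it is empty or unbounded below. For lower intervals, $M_\delta(K)\le M(K)$. Log-concavity implies that $F(x-\delta)/F(x)$ is increasing on $\{F>0\}$. Taking limits to cover open intervals, we see that $\rho(K)=M_\delta(K)/M(K)$ is increasing in $K$ over lower intervals with $M(K)>0$.

Up to points outside $I$, the set $J=\{\psi>0\}$ and its subsets $\{\psi>t\}$, $t>0$, are lower intervals. If $M(J)=0$, then $M_\delta(J)=0$ and we are done. Otherwise let $\rho=\rho(J)$. Then $M_\delta\{\psi>t\}\le\rho M\{\psi>t\}$ for all $t>0$, and so
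\[
\int\psi^+dM_\delta\le\rho\int\psi^+dM .
\]
For lower intervals $J\subseteq K\subseteq K'$ we have
\[
M_\delta(K'\setminus K)=\rho(K')M(K')-\rho(K)M(K)\ge\rho M(K'\setminus K).
\]
Thus $M_\delta\ge\rho M$ on intervals in the complement of $J$, and hence on its Borel subsets. This gives $\int\psi^-dM_\delta\ge\rho\int\psi^-dM$. Subtracting, $\E\psi(\xi+\delta)\le\rho\,\E\psi(\xi)\le0$.
\end{proof}

\subsection{The chain of marginal utilities}

In this section $\theta<1$ and Assumption \ref{A2} holds. Marginal utility $\lambda_t=\Lambda(a_t)$ is a Markov chain on $(0,\infty)$ with transition operator
\[
P\varphi(\lambda)=\E\varphi\big(\Lambda(G(\lambda)+\xi)\big).
\]
Let $\Phi$ be the set of bounded, nonnegative, decreasing, convex functions on $(0,\infty)$, and let $\varphi_x(\lambda)=(x-\lambda)^+$. Every nonnegative decreasing convex function, bounded or not, is a nonnegative constant plus an integral of the functions $\varphi_x$ against a positive measure on $x\in(0,\infty)$.

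The next lemma is property (b). Its first assertion, that the marginal value of wealth inherits convexity, goes back to \citet{sibley1975}.

\begin{lemma}\label{L5}
The functions $\Lambda^k$ and $\Lambda$ are convex, and $P$ maps $\Phi$ into $\Phi$.
\end{lemma}

\begin{proof}
The inverse of a strictly decreasing convex function is convex, so $C$ is convex. If $\Lambda^k$ is convex, then so is $m^k$. So is $G^k$, whose epigraph is $\{(\lambda,w):w\ge0,\ \theta m^k(w)\le\lambda\}$. Hence $C+qG^k$ and its inverse $\Lambda^{k+1}$ are convex. Convexity passes to the limit $\Lambda$.

It remains to show that $P\varphi_x$ is decreasing and convex. Write $P\varphi_x=H\circ G$, where $H(w)=\E(x-\Lambda(w+\xi))^+$ is continuous and increasing. So $P\varphi_x$ is continuous and decreasing, and it is constant for $\lambda\ge\theta m(0)$. It is therefore enough to prove convexity on $(0,\theta m(0))$.

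Let $-L$ be the right derivative of $\Lambda$. Then $L$ is positive and decreasing. The functions $m$ and $H$ are locally Lipschitz on $(0,\infty)$, and their right derivatives are
\[
m'(w)=-\E L(w+\xi),\qquad H'(w)=-(1-\alpha(w))\,m'(w),
\]
where
\[
\alpha(w)=\frac{\E[L(w+\xi)1\{w+\xi<A(x)\}]}{\E L(w+\xi)}\in[0,1].
\]
Fix $w>0$ and let $\psi(z)=L(w+z)\big(1\{w+z<A(x)\}-\alpha(w)\big)$ for $z\ge0$. Then $\psi$ is bounded, $\psi^+$ is decreasing, and $\E\psi(\xi)=0$. Lemma \ref{L4} gives $\E\psi(\xi+\delta)\le0$, that is, $\alpha(w+\delta)\le\alpha(w)$.

On $(0,\theta m(0))$ the function $G$ is the inverse of $\theta m$. A change of variables shows that $P\varphi_x$ is an indefinite integral of $-(1-\alpha(G(\lambda)))/\theta$ there. Since $\alpha$ and $G$ are both decreasing, this integrand is increasing in $\lambda$. So $P\varphi_x$ is convex.
\end{proof}

\begin{lemma}\label{L6}
Let $\Lambda_1$ and $\Lambda_2$ be admissible, with $\Lambda_1$ convex. Define $A_i,m_i,G_i$ by \eqref{defs}, with the same $\theta$ and $\xi$. Suppose that $A_1-A_2$ is nonnegative and decreasing.

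(i) For any $w_1,w_2\ge0$, the function $\psi(z)=\Lambda_2(w_2+z)-\Lambda_1(w_1+z)$ has a decreasing positive part on the set where both terms are finite.

(ii) $G_1-G_2$ is nonnegative and decreasing.
\end{lemma}

\begin{proof}
(i) Let $\Delta(a)=(A_1-A_2)(\Lambda_2(a))$. Then $\Delta$ is increasing and $\Lambda_2(a)=\Lambda_1(a+\Delta(a))$. So
\[
\psi(z)=\Lambda_1(w_1+z-e(z))-\Lambda_1(w_1+z),\qquad e(z)=w_1-w_2-\Delta(w_2+z),
\]
where $e$ is decreasing and $\psi(z)>0$ if and only if $e(z)>0$. Let $z<z'$ and $\psi(z')>0$. Then $e(z)\ge e(z')>0$. Using first the convexity and then the monotonicity of $\Lambda_1$,
\[
\psi(z')\le\Lambda_1(w_1+z-e(z'))-\Lambda_1(w_1+z)\le\psi(z).
\]

(ii) Since $\Lambda_2\le\Lambda_1$, we have $m_2\le m_1$ and $G_2\le G_1$. Let $\lambda'<\lambda<\theta m_2(0)$ and $w_i=G_i(\lambda)>0$. By \eqref{meanlam}, the function $\psi$ in part (i) has $\E\psi(\xi)=0$. Apply Lemma \ref{L4} with $\delta=G_1(\lambda')-w_1>0$ to obtain
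\[
\theta m_2(w_2+\delta)\le\theta m_1(w_1+\delta)=\lambda' .
\]
Hence $G_2(\lambda')\le w_2+\delta$, that is, $G_1(\lambda')-G_2(\lambda')\ge G_1(\lambda)-G_2(\lambda)$. For $\lambda\ge\theta m_2(0)$ the difference equals $G_1(\lambda)$, which is decreasing. Continuity completes the proof.
\end{proof}

\begin{proposition}\label{P1}
Consider two agents $i=1,2$ who satisfy Assumptions \ref{A1} and \ref{A2} and have the same $\theta<1$ and the same $\xi$. Suppose that $q_2\le q_1$ and that $C_1-C_2$ is nonnegative and decreasing. Suppose that agent 2 has a stationary distribution $\pi_2$ of marginal utility with $\int C_1\,d\pi_2<\infty$. Then agent 1 has a stationary distribution $\pi_1$ of marginal utility, and
\[
\int\varphi\,d\pi_1\le\int\varphi\,d\pi_2
\]
for every nonnegative, decreasing, convex function $\varphi$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{$A_1-A_2$ is nonnegative and decreasing.} This holds for $A_1^0-A_2^0=C_1-C_2$. If it holds at stage $k$, then Lemmas \ref{L5} and \ref{L6}(ii) show that each term on the right of
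\[
A_1^{k+1}-A_2^{k+1}=(C_1-C_2)+(q_1-q_2)G_1^k+q_2(G_1^k-G_2^k)
\]
is nonnegative and decreasing. By Lemma \ref{L1}, $A_i^k\to A_i$ pointwise.

\textbf{Step 2.} \emph{$P_1\varphi\le P_2\varphi$ for $\varphi\in\Phi$.} This is property (a). Fix $\lambda$ and $x$, and let $X_i=\Lambda_i(G_i(\lambda)+\xi)$. By \eqref{meanlam} and $m_2\le m_1$, we have $\E X_2\le\E X_1<\infty$. By Lemma \ref{L6}(i), the event $J=\{X_2>X_1\}$ is the event that $\xi$ lies in some lower interval. The event $K=\{X_1\ge x\}$ has the same form, so one of $J$ and $K$ contains the other. Convexity of $\varphi_x$ gives
\[
\E\varphi_x(X_2)-\E\varphi_x(X_1)\ge\E[(X_1-X_2)1_{K^c}].
\]
If $J\subseteq K$, the integrand on the right is nonnegative. If $K\subseteq J$, then $X_1-X_2<0$ on $K$, so the right side is at least $\E(X_1-X_2)\ge0$. Thus $P_1\varphi_x\le P_2\varphi_x$, and the claim follows by integrating over $x$.

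\textbf{Step 3.} \emph{Iteration.} For $\varphi\in\Phi$ we have $P_1^t\varphi\in\Phi$ by Lemma \ref{L5}. If $P_1^t\varphi\le P_2^t\varphi$, then Step 2 gives
\[
P_1^{t+1}\varphi\le P_2P_1^t\varphi\le P_2^{t+1}\varphi .
\]
So $P_1^t\varphi\le P_2^t\varphi$ for all $t$. Start the chain of agent 1 with $\lambda_0$ distributed according to $\pi_2$. Then
\begin{equation}\label{bound}
\E\varphi(\lambda_t)\le\int P_2^t\varphi\,d\pi_2=\int\varphi\,d\pi_2\qquad\text{for all }t .
\end{equation}
This holds for each $\varphi_x$, and hence for every nonnegative decreasing convex $\varphi$. Taking $\varphi=C_1$ and using $a_t\le C_1(\lambda_t)/(1-q_1)$, we see that the wealth of agent 1 has bounded means, so its laws are tight. The result follows from \eqref{bound} and Lemma \ref{L2}(iii) with $f=\varphi\circ\Lambda_1$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $\Gamma(q,\theta,\sigma)$ be stationary mean consumption with parameters $q,\theta\in(0,1)$ and income $\sigma\xi$. Then $\bar c(r,\sigma)=\Gamma(q,\beta/q,\sigma)$ with $q=1/(1+r)$.

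\medskip\noindent\textbf{Step 1.} \emph{If $\theta_1<\theta_2$, then $\Gamma(q,\theta_1,\sigma)\le\Gamma(q,\theta_2,\sigma)$. The inequality is strict if $\sigma\E\xi<\Gamma(q,\theta_2,\sigma)<\infty$.}

We may take $\sigma=1$ and assume that the right side is finite. By induction $\Lambda_1^k\le\Lambda_2^k$, so $\Lambda_1\le\Lambda_2$ and $g_1\le g_2$. If $g_1(a)=g_2(a)=w>0$, then $\Lambda_1(a)=\Lambda_2(a)$, and \eqref{euler} gives $\theta_1m_1(w)=\theta_2m_2(w)\ge\theta_2m_1(w)$, a contradiction. So $g_1<g_2$ wherever $g_2>0$.

Start both wealth chains from the same draw of $\mu_2$ and give them the same shocks. The first stays below the second. By Lemma \ref{L2}(iii), $\mu_1$ exists and
\[
\int g_1\,d\mu_1\le\int g_1\,d\mu_2\le\int g_2\,d\mu_2 .
\]
The second inequality is strict if $\int g_2\,d\mu_2>0$. The claim follows from \eqref{mean}.

\medskip\noindent\textbf{Step 2.} \emph{If $q_2\le q_1$ and $\sigma_1\le\sigma_2$, then $\Gamma(q_1,\theta,\sigma_1)\le\Gamma(q_2,\theta,\sigma_2)$.}

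Assume that the right side is finite. Measure the wealth and consumption of agent $i$ in units of $\sigma_i$. He then has income $\xi$ and utility $u(\sigma_i\,\cdot)/\sigma_i$. His marginal utility is unchanged, and its inverse is $C_i=C/\sigma_i$. The function $C_1-C_2=(1/\sigma_1-1/\sigma_2)C$ is nonnegative and decreasing, and $\int C\,d\pi_2=\Gamma(q_2,\theta,\sigma_2)<\infty$. Proposition \ref{P1} with $\varphi=C$ proves the claim.

\medskip\noindent\textbf{Step 3.} Step 2 shows that $\bar c$ is increasing in $\sigma$. Let $r_1<r_2$, so that $q_2<q_1$ and $\theta_1<\theta_2$. Then
\[
\bar c(r_1,\sigma)=\Gamma(q_1,\theta_1,\sigma)\le\Gamma(q_2,\theta_1,\sigma)\le\Gamma(q_2,\theta_2,\sigma)=\bar c(r_2,\sigma),
\]
and the last inequality is strict under the stated condition. \qed

\subsection{Proofs of Theorems \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Suppose that \eqref{clear} holds at $r_2$, and let $r_1<r_2$. Every $\bar c_h(r_2)$ is finite. Since $D(\p)>0$, some type has $\bar c_h(r_2)>\E\xi_h$. Theorem \ref{T1} gives
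\[
\sum_h\nu_h\bar c_h(r_1)<\sum_h\nu_h\bar c_h(r_2),
\]
so \eqref{clear} fails at $r_1$. Under Assumption \ref{A3}, Lemma \ref{L3} shows that $\sum_h\nu_h\bar c_h$ is continuous on $(0,\bar r)$. It tends to $\sum_h\nu_h\E\xi_h<\p\cdot\om$ at $0$ and to $\infty$ at $\bar r$. So \eqref{clear} has a solution.

(ii) An agent who spends $c$ at prices $\p$ buys $c\,\x^Q(\p)$. If the goods markets clear, $\om$ is therefore a multiple of $\x^Q(\p)$. So $\om$ maximizes $Q$ on its own budget hyperplane. Since $\om\gg0$, the vector $\p$ is proportional to $\p^*$, and we normalize $\p=\p^*$.

Concavity and homogeneity give $Q(\x)\le\p^*\cdot\x$, with equality at $\om$. Hence the indirect utility function is $v_h$, and $\x^Q(\p^*)=\om/(\p^*\cdot\om)$. At $\p^*$, both market-clearing conditions reduce to \eqref{clear}, and part (i) applies. The policies and distributions are unique by Lemmas \ref{L1} and \ref{L2}.

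(iii) At every $\p$, the indirect utility function of type $h$ is a positive affine transformation of the power function with coefficient $\gamma_h$. Its income is $(\p\cdot\ee_h)(s_h-\eta_h\operatorname{ess\,inf}s_h)$. Assumptions \ref{A1} and \ref{A2} hold. By the homogeneity of power utility, $\bar c_h=(\p\cdot\ee_h)k_h(r)$, where $k_h>0$ does not depend on $\p$. By Theorem \ref{T1}, $k_h$ is increasing. The goods markets clear if and only if
\[
\sum_h\nu_hk_h(r)\boldsymbol z_h(\p)=\om .
\]
Let $(\p,r)$ and $(\p',r')$ be equilibrium prices with $r\le r'$. Normalize so that $\p'\ge\p$ and $p'_j=p_j$ for some $j$. If $\p'\ne\p$, the demand for good $j$ is strictly larger at $(\p',r')$ than at $(\p,r)$, a contradiction. So $\p'=\p$, and part (i) gives $r'=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Aggregate supply $\om$ is unchanged, and so is $\p^*$. Since $\eta_h=1$, the income of type $h$ changes from $\xi_h$ to $\sigma_h\xi_h$. By Theorem \ref{T2}(ii) the two economies have unique equilibrium rates $r$ and $\tilde r$. If $r<\tilde r$, the proof of Theorem \ref{T2}(i) and monotonicity in $\sigma$ give
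\[
\p^*\cdot\om=\sum_h\nu_h\bar c_h(\tilde r,\sigma_h)>\sum_h\nu_h\bar c_h(r,\sigma_h)\ge\sum_h\nu_h\bar c_h(r,1)=\p^*\cdot\om ,
\]
which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

Let $\beta=0.6$, and let $\xi$ take the values $0$, $2$ and $3.7$ with probabilities $0.05$, $0.9$ and $0.05$. Write $Z(r)=(1-q)\int g\,d\mu$. If the endowment is $\ell+\xi$ with $\ell>0$ and the borrowing limit is the natural one, then by \eqref{mean} and \eqref{clear} the equilibrium rates are the solutions of $Z(r)=\ell$. We first find a piecewise linear utility function for which $Z$ is not monotone, and then smooth it.

\medskip\noindent\textbf{Step 1.} \emph{A piecewise linear problem.} Let $\hat u(0)=0$, and let $\hat u$ be continuous with slope $6.1$ on $(0,1)$, slope $1$ on $(1,3)$, and slope $0.8$ on $(3,\infty)$. For $q$ near $3/4$ put $\theta=0.6/q$, $W=q-0.7$, and
\[
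k_2=\theta(0.305+0.9+0.04),\quad k_1=\theta(0.305+0.9+0.05k_2),\quad k_3=\theta(0.05k_1+0.9+0.04).
\]
At $q=3/4$ we have $\theta=0.8$, $W=0.05$, $k_1=1.00384$, $k_2=0.996$ and $k_3<0.793$. So, for $q$ near $3/4$,
\begin{equation}\label{order}
6.1>k_1>1>k_2>0.8>k_3 .
\end{equation}
Let $V$ be a continuous function on $[0,\infty)$ with the following slopes:
\[
\begin{array}{c|ccccc}
a&(0,1)&(1,1+qW)&(1+qW,3+qW)&(3+qW,3+q)&(3+q,\infty)\\\hline
V'(a)&6.1&k_1&1&k_2&0.8
\end{array}
\]
The marginal value of a unit spent on saving is $\theta\E V'(w+\xi)$. Since $3.7+W=3+q$, it equals $k_1$ for $0<w<W$ and $k_2$ for $W<w<1$, and it is at most $k_3$ for $w>1$.

The maximum of $\hat u(a-qw)+\beta\E V(w+\xi)$ over $0\le w\le a/q$ is found by allocating wealth to the two uses in decreasing order of marginal value. By \eqref{order} there are no ties, so the maximizer is unique. It equals
\[
\hat g(a)=\begin{cases}
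0,&a\le1,\\
(a-1)/q,&1\le a\le1+qW,\\
W,&1+qW\le a\le3+qW,\\
(a-3)/q,&3+qW\le a\le3+q,\\
1,&a\ge3+q .
\end{cases}
\]
The maximum has the same slopes as $V$. For a suitable choice of $V(0)$, the function $V$ therefore solves the Bellman equation. Since $V$ grows linearly and $\beta<q$, we have $\beta^t\E V(a_t)\to0$ along every feasible plan. So $V$ is the value function.

Let $w\in[0,1]$ be the previous choice. The shock $0$ leads to the choice $0$, and the shock $2$ leads to $W$. The shock $3.7$ leads to $1$ if $w\ge W$, and to $0.7/q$ if $w=0$. So the invariant distribution is unique. Under it, $w$ takes the values $0$, $W$, $0.7/q$ and $1$ with probabilities $0.05$, $0.9$, $0.0025$ and $0.0475$. Hence
\[
\hat Z=(1-q)\Big(0.9(q-0.7)+\frac{0.00175}{q}+0.0475\Big).
\]
At $q=3/4$ the expression in parentheses is less than $0.095$ and its derivative exceeds $0.89$. So $d\hat Z/dq>0.25\times0.89-0.095>0$. There are therefore rates $r_1<r_2$ near $1/3$ with $\hat Z(r_1)>\hat Z(r_2)$.

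\medskip\noindent\textbf{Step 2.} \emph{Smoothing.} Choose functions $u_j$, continuous on $[0,\infty)$, that satisfy Assumptions \ref{A1} and \ref{A3}, with $u_j\le\hat u+1/j$ and $u_j\to\hat u$ locally uniformly. To do so, approximate $\hat u'$ by smooth, positive, strictly decreasing functions that are multiples of $c^{-1/2}$ near $0$ and near $\infty$ and lie below $0.8$ for large $c$.

Fix $r\in\{r_1,r_2\}$, and let $V_j$ and $g_j$ be the value function and policy for $u_j$. Then $V_j\le V+1/(j(1-\beta))$. Also, $V_j$ is at least the value under $u_j$ of following $\hat g$, which keeps consumption below $\max\{a,4.7\}$. So $V_j\to V$ locally uniformly. Since the limiting maximizer is unique, $g_j\to\hat g$ pointwise. The convergence is locally uniform because the $g_j$ are $(1/q)$-Lipschitz.

For large $j$ we have $g_j(5)\le1.3$, so wealth never leaves $[0,5]$ once it is there. By Lemma \ref{L2}, the invariant distribution is supported in $[0,5]$. Every weak limit point of these distributions is invariant for $\hat g$. Hence $Z_j(r)\to\hat Z(r)$.

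\medskip\noindent\textbf{Step 3.} Fix $j$ with $Z_j(r_1)>Z_j(r_2)$, and choose $\ell$ strictly between these two values. By Lemma \ref{L3}, $Z_j$ is continuous on $(0,2/3)$, tends to $0$ at $0$, and tends to $\infty$ at $2/3$. So $Z_j(r)=\ell$ has a solution in each of the intervals $(0,r_1)$, $(r_1,r_2)$ and $(r_2,2/3)$. The economy with utility $u_j$ and endowment $\ell+\xi$ has at least three equilibria. \qed

\end{document}
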